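\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mcA}{\mathcal A}
\newcommand{\actson}{\curvearrowright}
\newcommand{\tfg}{\llbracket \alpha \rrbracket}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Piecewise translations and dense locally finite subgroups]{Piecewise translations and dense locally finite subgroups of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Melleray: the topological full group of an action of a countable group on a compact, metrizable, $0$-dimensional space has a dense locally finite subgroup iff the clopen type semigroup of the action is unperforated and cancellative. The subgroup is read off from the fibers of a sequence of non-invertible piecewise translations. Neither the Effros--Handelman--Shen theorem nor Krieger's back-and-forth argument is needed. We also recover directly that unperforation alone suffices for minimal actions of amenable groups.
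\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha \colon \Gamma \actson X$ be an action of a countable group on a compact, metrizable, $0$-dimensional space. Its \emph{topological full group} $\tfg$ consists of the homeomorphisms obtained by cutting $X$ into finitely many clopen pieces and moving each piece by an element of $\Gamma$. One may ask whether everything that $\tfg$ does to clopen sets can already be done by a locally finite subgroup, that is, whether $\tfg$ has a dense locally finite subgroup.

For minimal $\Z$-actions on the Cantor space the answer is positive. The subgroups that arise are \emph{ample groups} in the sense of Krieger \cite{Krieger}, and they are closely tied to the orbit equivalence theory of Giordano, Putnam and Skau \cite{GPS}. In general the answer depends on the \emph{clopen type semigroup} $T(\alpha)$, a version of Tarski's semigroup of equidecomposability types considered by R\o rdam--Sierakowski \cite{RS} and Kerr \cite{Kerr}. The following characterization is due to Melleray \cite[Theorem~2.26]{Melleray}, and the purpose of this article is to give a simpler proof of it.

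\begin{theorem*}[see Theorem~\ref{t:main} and Corollary~\ref{c:minimal}]~

For an action $\alpha$ of a countable group $\Gamma$ on a compact, metrizable, $0$-dimensional space, the following are equivalent:
\begin{itemize}
\item $\tfg$ has a dense locally finite subgroup.
\item $\tfg$ has a dense ample subgroup.
\item $T(\alpha)$ is unperforated and cancellative.
\end{itemize}
If $\Gamma$ is amenable and $\alpha$ is minimal, they hold iff $T(\alpha)$ is unperforated.
\end{theorem*}

The difficulty lies in producing the subgroup. The proof in \cite{Melleray}, which is the only one we know of, does this in three stages. First, $T(\alpha)$ is written as an inductive limit of monoids $\N^p$, using the theorem of Effros, Handelman and Shen \cite{EHS} (see also \cite{Grillet} and \cite[Theorem~3.14]{AG}). Next, this limit is realized by a refining sequence of finite Boolean algebras, which yields an ample group with the same closure as $\tfg$. Finally, that group is conjugated into $\tfg$ by a variant of Krieger's back-and-forth construction, to which an appendix is devoted. The last sentence of the theorem relies in addition on a cancellation theorem of Ara and Pardo \cite{AP}.

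We avoid all of these steps by allowing the pieces to overlap after they have been moved. The resulting maps $s \colon X \to X$, which we call \emph{piecewise translations}, form a monoid, and they push integer-valued functions forward by summation over fibers. The proof then rests on two observations.
\begin{itemize}
\item If $T(\alpha)$ is unperforated and cancellative, any two functions of the same type have the same push-forward under some $s$. Indeed, if their difference is not zero, one can reduce it by moving the set where its absolute value is largest into the set where it has the opposite sign.
\item The elements of $\tfg$ that preserve each fiber of $s$ form an ample group, and this group can only grow when $s$ is followed by another piecewise translation.
\end{itemize}
So it is enough to deal with the pairs of functions one after the other, composing the maps as we go. The groups obtained are nested and contained in $\tfg$ by their very definition.

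Several ingredients have classical sources. The descent on the largest value in Proposition~\ref{p:merging} is modelled on the induction on the largest coefficient by which Effros, Handelman and Shen \cite{EHS} verify Shen's criterion \cite{Shen}. Here it is performed on $X$ itself, where one step is a single map and no inductive limit has to be built or realized. Push-forwards along local homeomorphisms are a basic tool in groupoid homology \cite{Matui12}, and describing AF equivalence relations through the fibers of such maps is standard \cite{Renault}. Lemma~\ref{l:easy} recasts the orbit count of \cite[Lemma~2.24]{Melleray}. The computation in Corollary~\ref{c:minimal} is a familiar one from the theory of separative monoids (see \cite{AGOP}, \cite{Chen}). None of the results of these papers is assumed in our proof.

In Section~\ref{s:types} we express unperforation and cancellativity in terms of piecewise translations. Section~\ref{s:dense} relates this to locally finite subgroups and completes the proof, and Section~\ref{s:remarks} contains two remarks.

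\section{Piecewise translations and the clopen type semigroup}\label{s:types}

\subsection{Some vocabulary}

From now on $X$ is a nonempty compact, metrizable, $0$-dimensional space and $\alpha$ is an action on $X$ of a countable group $\Gamma$. We write $\gamma x$ for $\alpha(\gamma)(x)$, and $\gamma \cdot f$ for the function $x \mapsto f(\gamma^{-1}x)$. Clopen partitions are finite, and $0 \in \N$. For $h \in C(X,\Z)$ we set $h^+=\max(h,0)$ and $h^-=\max(-h,0)$.

We use the description of $T(\alpha)$ by functions (see \cite{Kerr} or \cite[Section~2.2]{Melleray}).

\begin{defn}
Two functions $f,g \in C(X,\N)$ \emph{have the same type} if there are clopen sets $A_1,\ldots,A_n$ and $\gamma_1,\ldots,\gamma_n \in \Gamma$ such that
\begin{equation}\label{e:type}
f=\sum_{i=1}^n \one_{A_i} \quad \text{and} \quad g=\sum_{i=1}^n \one_{\gamma_i A_i}.
\end{equation}
The classes $[f]$ of this equivalence relation, with the addition $[f]+[g]=[f+g]$, form the \emph{clopen type semigroup} $T(\alpha)$. We abbreviate $[\one_A]$ to $[A]$, and write $a \le b$ if $b=a+c$ for some $c \in T(\alpha)$.

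The semigroup $T(\alpha)$ is \emph{cancellative} if $a+c=b+c$ implies $a=b$. It is \emph{unperforated} if $na \le nb$ with $n \ge 1$ implies $a \le b$.
\end{defn}

Clearly $f \le g$ implies $[f] \le [g]$. For clopen sets, $[P] \le [N]$ has its usual meaning: there are a clopen partition $P=\bigsqcup P_i$ and $\gamma_i \in \Gamma$ such that the $\gamma_i P_i$ are disjoint subsets of $N$. Indeed, apply \eqref{e:type} to an equality $[\one_P+u]=[\one_N]$ and take $P_i=(P \cap A_i) \setminus \bigcup_{j<i} A_j$.

\begin{defn}
A map $s \colon X \to X$ is a \emph{piecewise translation} if there are a clopen partition $X=\bigsqcup_{i=1}^k U_i$ and $\gamma_1,\ldots,\gamma_k \in \Gamma$ such that $s(x)=\gamma_i x$ for all $x \in U_i$. For $f \in C(X,\Z)$ we then define $s_*f \in C(X,\Z)$ by
\[ (s_*f)(x)=\sum_{s(y)=x} f(y), \qquad \text{that is,} \qquad s_*f=\sum_{i=1}^k \gamma_i \cdot (f\one_{U_i}). \]
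\end{defn}

We stress that $s$ need not be injective or surjective. Piecewise translations are closed under composition, and the bijective ones form the \emph{topological full group} $\tfg$. The two formulas above show that $s_*$ is additive, that $(ts)_*=t_*s_*$, and that
\begin{equation}\label{e:invariance}
s_*f \in C(X,\N) \quad \text{and} \quad [s_*f]=[f] \qquad \text{for all } f \in C(X,\N).
\end{equation}

\subsection{The merging property}

\begin{defn}
A piecewise translation $s$ \emph{merges} $f$ and $g$ if $s_*f=s_*g$. We say that $\alpha$ has the \emph{merging property} if any $f,g \in C(X,\N)$ with $[f]=[g]$ are merged by some piecewise translation.
\end{defn}

\begin{prop}\label{p:merging}
The action $\alpha$ has the merging property iff $T(\alpha)$ is unperforated and cancellative.
\end{prop}

\begin{proof}
Assume the merging property. If $[f]+[u]=[g]+[u]$, any $s$ that merges $f+u$ and $g+u$ also merges $f$ and $g$, so $[f]=[g]$ by \eqref{e:invariance}. If $n[f]+[u]=n[g]$ with $n \ge 1$, any $s$ that merges $nf+u$ and $ng$ satisfies $s_*f \le s_*g$, so $[f] \le [g]$.

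Conversely, assume that $T(\alpha)$ is unperforated and cancellative, and let $[f]=[g]$. Choose a piecewise translation $s$ such that, for $h=s_*f-s_*g$, the integer
\[ \max h^+ + \max h^- \]
is as small as possible. Suppose for a contradiction that $h \ne 0$. Exchanging $f$ and $g$ if necessary, we may assume that $m=\max |h| \ge 1$ is a value of $h$. Consider the disjoint clopen sets
\[ P=\{x \colon h(x)=m\}, \qquad N=\{x \colon h(x)<0\}. \]
We have $s_*f+h^-=s_*g+h^+$ and $[s_*f]=[s_*g]$, so cancellativity gives $[h^+]=[h^-]$. Hence
\[ m[P] \le [h^+]=[h^-] \le m[N], \]
and $[P] \le [N]$ by unperforation. There is thus a piecewise translation $t$ which maps $P$ injectively into $N$ and is the identity outside $P$. It satisfies
\[ (t_*h)(x)=\begin{cases} 0 & \text{if } x \in P, \\ h(x)+m & \text{if } x \in t(P), \\ h(x) & \text{otherwise.} \end{cases} \]
Since $-m \le h \le -1$ on $t(P)$, the values in the first two cases lie in $\{0,\ldots,m-1\}$. Therefore $\max (t_*h)^+<m=\max h^+$, while $\max (t_*h)^- \le \max h^-$. As $t_*h=(ts)_*f-(ts)_*g$, this contradicts the choice of $s$.
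\end{proof}

\section{Dense locally finite subgroups}\label{s:dense}

We give $\Homeo(X)$ its usual Polish topology. Concretely, a subgroup $\Lambda$ of $\tfg$ is dense in $\tfg$ iff, for each $\varphi \in \tfg$ and each clopen partition $\mcA$ of $X$, some $\lambda \in \Lambda$ satisfies $\lambda A=\varphi A$ for all $A \in \mcA$.

\begin{defn}[Krieger \cite{Krieger}]
A subgroup $\Lambda$ of $\Homeo(X)$ is \emph{full} if it contains every homeomorphism that agrees with an element of $\Lambda$ on each piece of some clopen partition. It is \emph{ample} if it is full, countable and locally finite, and each of its elements has a clopen set of fixed points.
\end{defn}

\subsection{From locally finite groups to piecewise translations}

\begin{lemma}\label{l:easy}
If $\tfg$ has a dense locally finite subgroup $\Lambda$, then $\alpha$ has the merging property.
\end{lemma}

\begin{proof}
Let $f,g$ be as in \eqref{e:type}. By density there are $\lambda_i \in \Lambda$ with $\lambda_i A_i=\gamma_i A_i$. They generate a finite group $K$, which permutes the atoms of the finite Boolean algebra generated by the sets $\lambda A_i$ ($\lambda \in K$, $1 \le i \le n$).

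Choose a representative in each $K$-orbit of atoms, and let $s$ send each atom, by some element of $K$, onto the representative of its orbit. Since $K \subseteq \tfg$, the map $s$ is a piecewise translation. For an atom $B$, the function $s_*\one_B$ is the indicator of that representative, so $s_*\one_{\lambda B}=s_*\one_B$ for all $\lambda \in K$. Summing over the atoms contained in $A_i$ gives $s_*\one_{\lambda_i A_i}=s_*\one_{A_i}$, and summing over $i$ gives $s_*g=s_*f$.
\end{proof}

\subsection{From piecewise translations to ample groups}

To a piecewise translation $s$ we associate the group
\[ \Lambda_s=\{\lambda \in \tfg \colon s \lambda=s\}. \]

\begin{lemma}\label{l:fibers}
Let $s$ be a piecewise translation.
\begin{enumerate}
\item The group $\Lambda_s$ is ample.
\item Let $\varphi \in \tfg$ and let $\mcA$ be a clopen partition of $X$. If $s$ merges $\one_A$ and $\one_{\varphi A}$ for all $A \in \mcA$, then some $\lambda \in \Lambda_s$ satisfies $\lambda A=\varphi A$ for all $A \in \mcA$.
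\end{enumerate}
\end{lemma}

\begin{proof}
Fix a clopen partition $U_1,\ldots,U_k$ of $X$ and $\gamma_1,\ldots,\gamma_k \in \Gamma$ with $s(x)=\gamma_i x$ on $U_i$. Each fiber of $s$ meets each $U_i$ at most once. So it has at most $k$ points, which we order according to the index $i$.

(1) The group $\Lambda_s$ is countable because $\tfg$ is, and full because the condition $s\lambda=s$ is checked pointwise. It permutes each fiber, so its homomorphisms to the symmetric group $\mathfrak S_k$ separate its elements. A finitely generated group has only finitely many homomorphisms to $\mathfrak S_k$, hence $\Lambda_s$ is locally finite. Finally, $\lambda \in \Lambda_s$ fixes $x$ iff $x$ and $\lambda x$ lie in the same $U_i$, which is a clopen condition.

(2) The hypothesis says that $|F \cap A|=|F \cap \varphi A|$ for every fiber $F$ and every $A \in \mcA$. Define $\lambda$ on each $F \cap A$ to be the increasing bijection onto $F \cap \varphi A$. Then $\lambda$ is a bijection of $X$, $s\lambda=s$, and $\lambda A=\varphi A$ for all $A \in \mcA$.

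It remains to check that $\lambda$ is a piecewise translation. For $x \in U_i \cap A$, the fiber through $x$ consists of those points $x_j=\gamma_j^{-1}\gamma_i x$ that belong to $U_j$. So $\lambda x=\gamma_l^{-1}\gamma_i x$, where $l$ is determined by the two sets $\{j \colon x_j \in U_j \cap A\}$ and $\{j \colon x_j \in U_j \cap \varphi A\}$. Both are locally constant functions of $x \in U_i \cap A$.
\end{proof}

\begin{prop}\label{p:ample}
If $\alpha$ has the merging property, then $\tfg$ has a dense ample subgroup.
\end{prop}

\begin{proof}
Since $C(X,\N)$ is countable, we can list all pairs of functions of the same type as $(f_n,g_n)_{n \in \N}$. Let $s_0$ be the identity. Given $s_n$, the functions $(s_n)_*f_n$ and $(s_n)_*g_n$ have the same type by \eqref{e:invariance}. Choose a piecewise translation $t_n$ that merges them, and set $s_{n+1}=t_ns_n$. Then $s_p$ merges $f_n$ and $g_n$ for all $p>n$.

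The groups $\Lambda_{s_n}$ increase with $n$ and are ample by Lemma~\ref{l:fibers}(1), so their union $\Lambda$ is an ample subgroup of $\tfg$. Let $\varphi \in \tfg$ and let $\mcA$ be a clopen partition of $X$. We have $[A]=[\varphi A]$ for each $A \in \mcA$, so for large $p$ the map $s_p$ merges all the pairs $(\one_A,\one_{\varphi A})$. By Lemma~\ref{l:fibers}(2), some $\lambda \in \Lambda$ satisfies $\lambda A=\varphi A$ for all $A \in \mcA$. Thus $\Lambda$ is dense.
\end{proof}

Ample groups are locally finite, so Proposition~\ref{p:merging}, Lemma~\ref{l:easy} and Proposition~\ref{p:ample} together prove the following.

\begin{theorem}\label{t:main}
For an action $\alpha$ of a countable group on a compact, metrizable, $0$-dimensional space, the following are equivalent:
\begin{enumerate}
\item $T(\alpha)$ is unperforated and cancellative.
\item $\alpha$ has the merging property.
\item $\tfg$ has a dense ample subgroup.
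\item $\tfg$ has a dense locally finite subgroup.
\end{enumerate}
\end{theorem}

\subsection{Minimal actions}

Glasner and Liu \cite{GL} recently showed that $T(\alpha)$ is cancellative for every minimal Cantor action of a countably infinite amenable group. We need cancellativity only when $T(\alpha)$ is unperforated, and in that case it takes a few lines.

\begin{cor}\label{c:minimal}
Assume that $\alpha$ is minimal and preserves a Borel probability measure $\mu$ (such a measure exists if $\Gamma$ is amenable). Then $\tfg$ has a dense locally finite subgroup iff $T(\alpha)$ is unperforated.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}, it is enough to assume that $T(\alpha)$ is unperforated and prove that it is cancellative. The formula $\mu([f])=\int f \, d\mu$ defines an additive map $T(\alpha) \to [0,\infty)$. If $a=[f] \ne 0$, finitely many translates of $\{x \colon f(x)>0\}$ cover $X$ by minimality. Hence $\mu(a)>0$, and every element of $T(\alpha)$ lies below a multiple of $a$.

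Suppose that $a+c=b+c$. Then $\mu(a)=\mu(b)$, so we may assume that $a$ and $b$ are both nonzero. Choose $k \ge 1$ with $c \le ka$ and $c \le kb$, so that
\[ a+ka=b+ka \quad \text{and} \quad a+kb=b+kb. \]
Applying each of these equalities $k$ times, we get $2ka=ka+kb=2kb$. By unperforation, $b=a+d$ for some $d$. Then $\mu(d)=0$, so $d=0$ and $a=b$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsection{On the construction}
Metrizability served only to ensure that $X$ has countably many clopen subsets. In particular, Proposition~\ref{p:merging} and Lemma~\ref{l:easy} hold for all compact, Hausdorff, $0$-dimensional spaces. Note also that the proof of Proposition~\ref{p:ample} may start from an arbitrary piecewise translation $s_0$. So, under the conditions of Theorem~\ref{t:main}, every group $\Lambda_s$ is contained in a dense ample subgroup of $\tfg$.

\subsection{On torsion in the coinvariants}
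A \emph{coboundary} is a finite sum $\sum (h_i-\gamma_i \cdot h_i)$ with $h_i \in C(X,\Z)$ and $\gamma_i \in \Gamma$. The group of \emph{coinvariants} $H(\alpha)$ is the quotient of $C(X,\Z)$ by the coboundaries. Adding constants to the $h_i$, we see that every coboundary is a difference of two nonnegative functions of the same type.

Assume that $\alpha$ has the merging property, and that $nh$ is a coboundary for some $h \in C(X,\Z)$ and $n \ge 1$. Then $s_*(nh)=0$ for some $s$, so $s_*h=0$, and $h=h-s_*h$ is itself a coboundary. Thus $H(\alpha)$ is torsion-free. Matui \cite{Matui08} constructed free minimal Cantor $\Z^2$-actions whose coinvariants have torsion; by Lemma~\ref{l:easy}, their topological full groups have no dense locally finite subgroup. This recovers \cite[Theorem~2.27]{Melleray} without first proving that the type semigroups of these actions are cancellative.

\end{document}
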